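\documentclass[reqno,12pt]{article}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Cuspidal integrals on $\SL(n,\R)/\GL(n-1,\R)$\\ via idempotents of rank one}
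\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Ban, Kuit and Schlichtkrull showed that the cuspidal integral
attached to a minimal parabolic subgroup converges for all Schwartz functions
on $\SL(n,\R)/\GL(n-1,\R)$ exactly when the subgroup is $\fh$-compatible.
We give a short proof, based on one elementary estimate. The same estimate
gives their description of the Harish-Chandra transform at infinity, and
their theorem that the discrete series of this space is cuspidal.
\end{abstract}

\section*{Introduction}

In this article we give a new proof of the classification, due to van den Ban,
Kuit and Schlichtkrull \cite{BKS}, of the convergent cuspidal integrals on the
symmetric space $X_n=G/H$, where $G=\SL(n,\R)$ and
$H\simeq\mathrm S(\GL(n-1,\R)\times\GL(1,\R))$. The proof also yields the two
other main results of that paper, which concern the Harish-Chandra transform
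and the discrete series.

For a reductive group, Harish-Chandra \cite{HC} characterized the discrete
part of the Schwartz space by the vanishing of integrals over unipotent
radicals. On a symmetric space the analogous integrals are
\[
\cR_P\phi(g)=\int_{N_P/(N_P\cap H)}\phi(guH)\,du\qquad(g\in G),
\]
where $N_P$ is the unipotent radical of a minimal parabolic subgroup $P$.
They may diverge for Schwartz functions $\phi$, so that a selection of
subgroups $P$ has to be made. Flensted-Jensen proposed a class $\cP_*$, which
was shown in \cite{AFS} to work for the real hyperbolic spaces. Van den Ban
and Kuit \cite{BK} introduced the condition of $\fh$-compatibility and proved,
by means of Eisenstein integrals, that it ensures convergence on spaces of
split rank one. It is shown in \cite{BKS} that on $X_n$ this condition is
necessary and sufficient. There the two kinds of minimal parabolic subgroups
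are treated separately, the norm of $u\sigma(u)^{-1}$ is expanded as a
polynomial in the entries of a unipotent matrix $u$, and the resulting
integrals are estimated case by case. The behavior at infinity requires a
second series of estimates.

We fix the parabolic subgroup and move the base point instead. A point of
$X_n$ is an idempotent matrix $v\xi^t/(v\cdot\xi)$, its norm is the product
$|v||\xi|/|v\cdot\xi|$, and Schwartz functions decay like the $(-r)$-th power
of the norm, with $r=(n-1)/2$, up to logarithms. A unipotent orbit is ruled in
two ways by affine spaces, obtained by fixing either $\xi$ or $v$. Let $a$ and
$b$ be their dimensions. Convergence clearly requires $a,b\le r$, and this
turns out to be precisely $\fh$-compatibility. Conversely, if $a,b\le r$, the
product form of the norm leads to an integral in one variable
(Proposition~\ref{p:estimate}). Its estimate gives convergence and the
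behavior at infinity together.

Section~\ref{s:space} contains the definitions. The results are stated in
Section~\ref{s:main}. Theorem~\ref{t:conv}, on convergence, is proved in
Section~\ref{s:conv}, and Theorem~\ref{t:limit}, on the Harish-Chandra
transform, in Section~\ref{s:limit}. These proofs use only linear algebra and
integration theory. Theorem~\ref{t:ds} says that the cusp forms are the closed
span of the discrete series. As in \cite{BKS}, the inclusion
$\cC_{\rm cusp}\subseteq\cC_{\rm ds}$ is quoted from \cite{BK}, where it is
proved for all spaces of split rank one. We prove the opposite inclusion,
which is the one special to $X_n$, directly. The three further results of
\cite{BK} on cusp forms that are used in \cite{BKS} are not needed.

Several ingredients are borrowed. The realization of $X_n$ by idempotents is
classical; for harmonic analysis on this space see \cite{KD,DP}. The
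parametrization of orbits by pairs $i\le j$ is well known, see for instance
\cite[Prop.~3.1]{CE}, and is equivalent to the classification of parabolic
subgroups in \cite{BKS}. The test functions for divergence are essentially
those of \cite{BKS}, where one also finds the device of rescaling variables
and sharing out the logarithmic factors. Formula \eqref{e:fibre} is an explicit
case of the comparison of Radon transforms in \cite{BK}. The use of the Casimir
operator in Section~\ref{ss:cusp} follows \cite[Sect.~2]{AFS}. For later work
on cusp forms we refer to \cite{BKS2,FK}.

\section{The symmetric space and its parabolic subgroups}\label{s:space}

\subsection{The space $X_n$}

Throughout, $n\ge3$, $G=\SL(n,\R)$, $K=\mathrm{SO}(n)$ and
\[
r=\frac{n-1}{2}.
\]
The idempotent $n\times n$ matrices of rank one are the matrices
\[
[v,\xi]=\frac{v\xi^t}{v\cdot\xi}\qquad(v,\xi\in\R^n,\ v\cdot\xi\ne0).
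\]
The group $G$ acts transitively on them by $g\cdot p=gpg^{-1}$, that is,
$g\cdot[v,\xi]=[gv,(g^t)^{-1}\xi]$. Their Hilbert--Schmidt norm is
\begin{equation}\label{e:norm}
\big\|[v,\xi]\big\|=\frac{|v|\,|\xi|}{|v\cdot\xi|}\ge1 .
\end{equation}
For $1\le i\le j\le n$ put
\[
p_{ij}=[e_i+e_j,e_i+e_j],\qquad S_{ij}=1-2p_{ij}.
\]
The reflection $S_{ij}$ sends $e_i$ to $-e_j$ and $e_j$ to $-e_i$, and fixes
the other basis vectors. Let $\sigma$ be conjugation by $S_{1n}$, let
$H=G^\sigma$, and let $\fg=\fh\oplus\fq$ be the eigenspace decomposition for
$\sigma$. As $H$ is the stabilizer of $o=p_{1n}$, we identify $X_n=G/H$ with
the set of idempotents of rank one. For a function $\phi$ on $X_n$ we write
$\phi^g(p)=\phi(g\cdot p)$.

\subsection{Schwartz functions}

For $t\ge1$, $m\in\N=\{0,1,\dots\}$ and $p\in X_n$ put
\[
\ell(t)=1+\log t,\qquad f_m(t)=t^{-r}\ell(t)^{-m},\qquad F_m(p)=f_m(\|p\|),
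\]
and let $\nu_m(\phi)=\sup_{X_n}|\phi|/F_m$.

\begin{Defi}
The Schwartz space $\cC(X_n)$ consists of the $\phi\in C^\infty(X_n)$ with
$\nu_m(Z\phi)<\infty$ for all $Z\in U(\fg)$ and $m\in\N$. These seminorms
define its topology.
\end{Defi}

If $a_t=\mathrm{diag}(e^t,1,\dots,1,e^{-t})$ and $k\in K$, then
$\|ka_t\cdot o\|=\cosh2t$ by \eqref{e:norm}. Hence this is the space
considered in \cite{BKS}. The ratio $\|g\cdot p\|/\|p\|$ is bounded above and
below, locally uniformly in $g$, so $\phi\mapsto\phi^g$ is a continuous
operator on $\cC(X_n)$.

We write $\br x=(1+|x|^2)^{1/2}$. For $s,t\ge1$ we have
$\max\{\ell(s),\ell(t)\}\le\ell(st)\le\ell(s)\ell(t)$. Together with polar
coordinates this gives the two facts that we shall use repeatedly:
\begin{equation}\label{e:basic}
f_{m+m'}(st)\le f_m(s)f_{m'}(t),\qquad
\int_{\R^d}f_2(\br x)\,dx<\infty\quad\text{if }d\le r.
\end{equation}

\subsection{$\fh$-compatible parabolic subgroups}

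Let $P$ be a minimal parabolic subgroup of $G$ and $A=\exp\fa$ a
$\sigma$-stable split component of $P$. Let $\Sigma(P)$ be the set of roots of
$\fa$ in the Lie algebra of $N_P$, and $\rho_P$ half their sum. Let
$\rho_{P,\fh}$ be half the sum of those $\alpha\in\Sigma(P)$ for which
$\fg_\alpha\cap\fh\ne0$. The dimension of $\fa\cap\fq$ is $1$ or $0$, and we
write $P\in\cP$ or $P\in\cQ$ accordingly. The subset $\cP_*$ consists of the
$P\in\cP$ for which $\dim N_P/(N_P\cap H)$ is minimal.

\begin{Defi}[\cite{BK,BKS}]
A subgroup $P\in\cP$ is $\fh$-compatible if
$\langle\alpha,\rho_{P,\fh}\rangle\ge0$ for all $\alpha\in\Sigma(P)$.
A subgroup $P\in\cQ$ is $\fh$-compatible if
$\langle\alpha,\rho_{P,\fh}\rangle>0$ for all $\alpha\in\Sigma(P)$.
The sets of these subgroups are denoted by $\cP_\fh$ and $\cQ_\fh$.
\end{Defi}

It will be seen in Section~\ref{ss:class} that $A$ exists and that these
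notions do not depend on its choice.

\section{Main theorems}\label{s:main}

The results of this section are those of \cite[Sect.~3]{BKS}.

\subsection{Convergence}

\begin{Thm}\label{t:conv}
Let $P$ be a minimal parabolic subgroup of $G$ and let $du$ be a non-zero
invariant Radon measure on $N_P/(N_P\cap H)$. The integral
\[
\int_{N_P/(N_P\cap H)}|\phi(u\cdot o)|\,du
\]
is finite for all $\phi\in\cC(X_n)$ if and only if $P$ is $\fh$-compatible.
In that case it is at most $C\nu_8(\phi)$, with $C$ independent of $\phi$.
\end{Thm}

\subsection{Limit behavior}

Let $P\in\cP_\fh\cap\cP_*$, let $A$ be a $\sigma$-stable split component, and
write the centralizer of $A$ as $MA$ with $M$ finite. The Harish-Chandra
transform of $\phi\in\cC(X_n)$ is
\[
\cH_P\phi(\eta\exp Y)=e^{(\rho_P-\rho_{P,\fh})(Y)}\,\cR_P\phi(\eta\exp Y)
\qquad(\eta\in M,\ Y\in\fa).
\]

\begin{Thm}\label{t:limit}
Let $P\in\cP_\fh\cap\cP_*$ and let $Y\in\fa\cap\fq$ satisfy $\rho_P(Y)>0$.
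Let $\phi\in\cC(X_n)$ and $m\in\N$.
\begin{enumerate}[(i)]
\item If $n$ is even, then $|s|^m\,\cH_P\phi(\eta\exp sY)$ is bounded for
$\eta\in M$ and $s\in\R$.
\item If $n$ is odd, the same expression is bounded for $\eta\in M$ and
$s<s_0$, for each $s_0\in\R$. Moreover, for each $Q\in\cQ_\fh$ there is a
$\gamma\in G$, independent of $\phi$, such that
\[
\lim_{s\to\infty}\cH_P\phi(\exp sY)=\cR_Q\phi(\gamma).
\]
\end{enumerate}
\end{Thm}

For odd $n$ the sets $\cP_\fh\cap\cP_*$ and $\cQ_\fh$ are non-empty by
Lemma~\ref{l:compat}. Thus (ii) contains both the passage from $P$ to $Q$ and
the passage from $Q$ to $P$ in \cite[Thm.~3.2]{BKS}. (In the latter, $Q$ is
understood to be $\fh$-compatible, as the integral diverges otherwise.)

\subsection{Cusp forms}\label{ss:cusp}

Nothing in this subsection is used in Sections \ref{s:conv} and \ref{s:limit}.

\begin{Prop}\label{p:cusp}
For $\phi\in\cC(X_n)$ the following are equivalent.
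\begin{enumerate}[(i)]
\item $\cR_P\phi=0$ for all $P\in\cP_\fh\cup\cQ_\fh$.
\item $\cR_P\phi=0$ for all $P\in\cP_\fh$.
\item $\cR_P\phi=0$ for all $P\in\cP_\fh\cap\cP_*$.
\item $\cR_P\phi=0$ for one $P$ from each $H$-conjugacy class in
$\cP_\fh\cap\cP_*$.
\end{enumerate}
\end{Prop}

\begin{proof}
Each condition implies the next. For $h\in H$ the function
$\cR_{hPh^{-1}}\phi$ is a constant multiple of $g\mapsto\cR_P\phi(gh)$, so
(iv) implies (iii). That (iii) implies (ii) is Remark~\ref{r:fibre}.
Theorem~\ref{t:limit}(ii), applied to all the functions $\phi^g$, shows that
(ii) implies (i) for odd $n$. For even $n$ the set $\cQ_\fh$ is empty, by
Lemma~\ref{l:compat}.
\end{proof}

A function satisfying these conditions is called a cusp form. By
Theorem~\ref{t:conv} the cusp forms make up a closed subspace
$\cC_{\rm cusp}(X_n)$ of $\cC(X_n)$. Let $\cC_{\rm ds}(X_n)$ be the closed
span in $\cC(X_n)$ of the $K$-finite generalized matrix coefficients of the
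discrete series of $X_n$.

\begin{Thm}\label{t:ds}
$\cC_{\rm ds}(X_n)=\cC_{\rm cusp}(X_n)$.
\end{Thm}

\begin{proof}
By \cite[Thm.~8.20]{BK}, on any reductive symmetric space of split rank one a
Schwartz function satisfying condition (ii) of Proposition~\ref{p:cusp}
belongs to $\cC_{\rm ds}$. For the opposite inclusion it suffices to show that
every eigenfunction $\phi\in\cC(X_n)$ of the Casimir element $\Omega$ is a
cusp form.

Let $P$ and $Y$ be as in Theorem~\ref{t:limit}, and put $\Phi=\cR_P\phi$.
The bound in Theorem~\ref{t:conv} allows differentiation under the integral
sign. Hence $\Phi$ is a smooth right $N_P$-invariant eigenfunction of $\Omega$
on $G$. We have
\[
\Omega\in\Delta_\fa+\fa+U(\fg)\,\mathrm{Lie}(N_P),
\]
where $\Delta_\fa$ is the Laplacian of $\fa$. Letting $\Omega$ act from the
right, we see that $\Phi\circ\exp|_\fa$ satisfies an equation with constant
coefficients and principal part $\Delta_\fa$. The group $A\cap H$ fixes $o$
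and multiplies $du$ by a character. So there is a $\lambda\in\fa^*$ with
\[
\Phi(\exp(sY+Y'))=e^{\lambda(sY+Y')}\psi(s)\quad(Y'\in\fa\cap\fh),\qquad
\psi(s)=\cH_P\phi(\exp sY).
\]
It follows that $\psi$ satisfies a homogeneous linear equation of order two
with constant coefficients. By Theorem~\ref{t:limit}, $\psi$ is bounded on
$\R$, hence a trigonometric polynomial, and it tends to $0$ at $-\infty$.
Therefore $\psi=0$, and $\cR_P\phi(e)=0$. Since each $\phi^g$ is again an
eigenfunction, $\cR_P\phi=0$.
\end{proof}

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}

\subsection{Orbits and invariant measures}

Let $B\subset G$ be the group of upper triangular matrices, $N$ its unipotent
radical, and $A_0$ the group of positive diagonal matrices in $G$. Put
\[
V_j=e_j+\mathrm{span}(e_1,\dots,e_{j-1}),\qquad
\Xi_i=e_i+\mathrm{span}(e_{i+1},\dots,e_n).
\]
Every $p\in X_n$ can be written as $[v,\xi]$ with $v\in V_j$ and
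$\xi\in\Xi_i$, and $i,j,v,\xi$ are unique. Since $v\cdot\xi\ne0$, we have
$i\le j$. We call $(i,j)$ the \emph{type} of $p$. It is constant on
$B$-orbits, and $p_{ij}$ has type $(i,j)$. Define
\[
\cO_{ij}(T)=\{[v,\xi]:v\in V_j,\ \xi\in\Xi_i,\ v\cdot\xi=T\},
\]
where $T=1$ if $i=j$, and $T$ is any non-zero real number if $i<j$.

If $i=j$, let $\mu$ be the Lebesgue measure $dv\,d\xi$ on $V_i\times\Xi_i$.
If $i<j$, then
\[
v\cdot\xi=v_i+\sum_{i<k<j}v_k\xi_k+\xi_j,
\]
and we give $\cO_{ij}(T)$ the measure $\mu=\delta(v\cdot\xi-T)\,dv\,d\xi$.
This is Lebesgue measure in the coordinates of $V_j\times\Xi_i$ other than
$\xi_j$, and also in the coordinates other than $v_i$. In both cases the
points of $\cO_{ij}(T)$ with given $\xi$, respectively given $v$, form an
affine space of dimension
\begin{equation}\label{e:ab}
a=\#\{k<j:k\ne i\},\qquad\text{respectively}\qquad b=\#\{k>i:k\ne j\}.
\end{equation}

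\begin{Lemma}\label{l:orbit}
The set $\cO_{ij}(T)$ is an $N$-orbit, and $\mu$ is $N$-invariant.
A diagonal matrix $d\in G$ maps $\cO_{ij}(T)$ onto $\cO_{ij}(Td_i/d_j)$ and
changes $\mu$ by a constant factor. The points of type $(i,j)$ form a single
$B$-orbit.
\end{Lemma}

\begin{proof}
The group $N$ acts on $V_j\times\Xi_i$ by unipotent affine maps preserving
$v\cdot\xi$. It therefore preserves $\cO_{ij}(T)$ and $\mu$. Some element of
$N$ moves a given $v$ to $e_j$, after which $\xi_j=T$. If $c\in\R^n$ is
supported on $\{k>i:k\ne j\}$, then $1+e_ic^t\in N$ fixes $e_j$ and sends
$\xi$ to $\xi-c$. This proves transitivity. The matrix $d$ acts by
\begin{equation}\label{e:diag}
(v,\xi)\mapsto(d_j^{-1}dv,\ d_i\,d^{-1}\xi),
\end{equation}
which gives the second assertion. The last one follows because for $i<j$ the
ratio $d_i/d_j$ takes all non-zero values, as $n\ge3$.
\end{proof}

\subsection{Classification of parabolic subgroups}\label{ss:class}

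Let $P$ be a minimal parabolic subgroup. An element $g\in G$ with
$gPg^{-1}=B$ is unique up to left multiplication by $B$. Hence the type of
$g\cdot o$ depends only on $P$, and we call it the type of $P$. All types
occur, since $G$ is transitive on $X_n$.

\begin{Lemma}\label{l:normal}
Let $P$ have type $(i,j)$. Then $P$ has a $\sigma$-stable split component.
For each such component $A$ there is a $g\in G$ with
\[
gPg^{-1}=B,\qquad gAg^{-1}=A_0,\qquad g\cdot o=p_{ij}.
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:orbit} there is a $g$ with $gPg^{-1}=B$ and $g\cdot o=p_{ij}$.
As $S_{ij}$ normalizes $A_0$, the group $g^{-1}A_0g$ is $\sigma$-stable.

Now let $A$ be given, and choose $g$ with $gPg^{-1}=B$ and $gAg^{-1}=A_0$.
The reflection $S=1-2\,g\cdot o$ normalizes $A_0$, so it permutes the
coordinate axes. Since $1-S$ has rank one, $S$ either reverses one axis or
interchanges two, and it fixes all other basis vectors. After multiplying $g$
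by a diagonal element of $G$ we thus have $S=S_{i'j'}$ for some $i'\le j'$.
Comparison of types gives $(i',j')=(i,j)$.
\end{proof}

Conjugation by $g$ turns $\sigma$ into conjugation by $S_{ij}$. Therefore
$P\in\cQ$ if $i=j$. If $i<j$, then $P\in\cP$ and $\fa\cap\fq$ corresponds to
$\R(E_{ii}-E_{jj})$. In that case $N_P/(N_P\cap H)\simeq N\cdot p_{ij}$ has
dimension $n-2+j-i$, so that $P\in\cP_*$ if and only if $j=i+1$.

\begin{Lemma}\label{l:compat}
A subgroup $P$ of type $(i,j)$ is $\fh$-compatible if and only if the numbers
\eqref{e:ab} satisfy $a\le r$ and $b\le r$. The $\fh$-compatible types are
$(\frac n2,\frac n2+1)$ if $n$ is even, and
\[
(r,r+1),\quad(r+1,r+2),\quad(r,r+2),\quad(r+1,r+1)
\]
if $n$ is odd.
\end{Lemma}

\begin{proof}
For $k\ne l$, conjugation by $S_{ij}$ fixes $E_{kl}$ exactly when
$k,l\notin\{i,j\}$. Hence $\rho_{P,\fh}$ corresponds to the vector
$(\rho_1,\dots,\rho_n)$ in which $\rho_i=\rho_j=0$ and the other entries form
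an arithmetic progression with step $-1$, symmetric about $0$. The inner
products with the positive roots are, up to a positive factor, the differences
$\rho_k-\rho_l$ with $k<l$.

If $i<j$, compatibility says that $(\rho_k)$ is weakly decreasing. This means
that the first $a$ terms of the progression are $\ge0$ and the last $b$ terms
are $\le0$. The progression has $n-2$ terms, and exactly $\lfloor r\rfloor$ of
them are $\ge0$.

If $i=j$, compatibility says that $(\rho_k)$ is strictly decreasing. This
means that the first $a$ terms are $>0$ and the last $b$ terms are $<0$. The
progression has $n-1$ terms, and exactly $\lfloor r\rfloor$ of them are $>0$.

In both cases the condition is $a,b\le r$. The list follows, since
$(a,b)=(j-2,n-1-i)$ for $i<j$ and $(a,b)=(i-1,n-i)$ for $i=j$.
\end{proof}

\subsection{Reduction to integrals over the orbits}

Put
\[
I_{ij}(\phi,T)=|T|^{-r}\int_{\cO_{ij}(T)}\phi\,d\mu .
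\]
Let $P$ and $g$ be as in Lemma~\ref{l:normal}. By Lemma~\ref{l:orbit} and the
uniqueness of invariant measures, there is a constant $c_P>0$ such that
\begin{equation}\label{e:reduce}
\cR_P\phi(\gamma)=c_P\,I_{ij}(\phi^{\gamma g^{-1}},T_0)\qquad(\gamma\in G).
\end{equation}
Here $T_0=2$ if $i<j$ and $T_0=1$ if $i=j$. By the same lemma, a change of $T$
amounts to a translation of $\phi$ and a constant factor. In view of
Lemma~\ref{l:compat}, Theorem~\ref{t:conv} is thus a consequence of the
following statement.

\begin{Thm}\label{t:orbit}
If $a,b\le r$, then $I_{ij}(F_8,1)<\infty$. Otherwise there is a positive
$\phi\in\cC(X_n)$ with $I_{ij}(\phi,1)=\infty$.
\end{Thm}

\subsection{The integral}

Assume that $j=i+1$ and $a,b\le r$. Write $z=v_i$ and $w=\xi_j$, so that
$z+w=T$ on $\cO_{ij}(T)$. Let $\cO^+(T)$ be the part of this orbit where
$|z|\le|w|$, and $\cO^-(T)$ the part where $|w|\le|z|$.

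\begin{Prop}\label{p:estimate}
For each $m\in\N$ there is a $C>0$ such that
\[
|T|^{-r}\int_{\cO^+(T)}F_{m+6}\,d\mu\le C\big(1+\big|\log|T|\big|\big)^{-m}
\]
whenever $m=0$, or $|T|\le1$, or $b<r$. The same holds for $\cO^-(T)$, with
$a<r$ in place of $b<r$.
\end{Prop}

\begin{proof}
The two assertions are symmetric, and we prove the first. Use the coordinates
$x\in\R^a$, $y\in\R^b$, $z\in\R$ defined by
\[
v=(\br z x,\,z,\,1,\,0,\dots,0),\qquad
\xi=(0,\dots,0,\,1,\,w,\,\br w y),\qquad w=T-z.
\]
Then $d\mu=\br z^a\br w^b\,dx\,dy\,dz$, and \eqref{e:norm} gives
\[
\big\|[v,\xi]\big\|=\br x\br y\,q,\qquad q=\frac{\br z\br w}{|T|}.
\]
Here $q\ge1$, since $T=(z,1)\cdot(1,w)$. By \eqref{e:basic} we have
$F_{m+6}\le f_2(\br x)f_2(\br y)f_{m+2}(q)$, and the integrals over $x$ and
$y$ are finite. As $a+b=2r-1$, the expression to be estimated is at most a
constant times
\[
\int_{|z|\le|w|}\br z^{a-r}\br w^{b-r}\,\ell(q)^{-m-2}\,dz
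=\int_{|z|\le|w|}\frac{\tau^{b-r}\,\ell(q)^{-m}}{\br z\,\ell(q)^2}\,dz,
\qquad\tau=\frac{\br w}{\br z}\ge1 .
\]
On the domain of integration $|T|\le2\br w$, and hence $\br z\le2q$. So the
denominator is at least $\frac14\br z\,\ell(\br z)^2$, whose reciprocal is
integrable on $\R$. It remains to show that
\[
\tau^{b-r}\ell(q)^{-m}\le C\big(1+\big|\log|T|\big|\big)^{-m}.
\]
This is clear if $m=0$. If $|T|\le1$ it follows from $q\ge1/|T|$. If $|T|\ge1$
and $b<r$, then $|T|\le2\tau\br z\le4\tau q$, and therefore
\[
\ell(|T|)^m\le\ell(4)^m\ell(\tau)^m\ell(q)^m\le C\tau^{r-b}\ell(q)^m.
\qedhere
\]
\end{proof}

If $n$ is even, then $a=b=r-\frac12$. Adding the two estimates we thus obtain
\begin{equation}\label{e:decay}
|I_{i,i+1}(\phi,T)|\le C\nu_{m+6}(\phi)\big(1+\big|\log|T|\big|\big)^{-m}
\quad\text{if $m=0$, or $|T|\le1$, or $n$ is even.}
\end{equation}

\subsection{The case of convergence}

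We prove the first half of Theorem~\ref{t:orbit}. The types $(i,i+1)$ are
covered by \eqref{e:decay}. By Lemma~\ref{l:compat} two types remain, both
with $n$ odd.

For the type $(r+1,r+1)$ we have $v=(x,1,0)$ and $\xi=(0,1,y)$ with
$x,y\in\R^r$. Then $\|[v,\xi]\|=\br x\br y$, and \eqref{e:basic} shows that
$F_4$ is integrable.

For the type $(r,r+2)$ write $v=(x,v_r,t,1,0,\dots,0)$ with $x\in\R^{r-1}$, so
that $d\mu=dx\,dt\,d\xi$. Let $k_t\in K$ be the rotation in the plane of
$e_{r+1}$ and $e_{r+2}$ which takes $e_{r+1}$ to $(te_{r+1}+e_{r+2})/\br t$.
Put
\[
v'=\br t^{-1}k_t^{-1}v\in V_{r+1},\qquad\xi'=k_t^{-1}\xi\in\Xi_r .
\]
Then $[v,\xi]=k_t\cdot[v',\xi']$. For fixed $t$ the point $[v',\xi']$ runs
through $\cO_{r,r+1}(\br t^{-1})$, and $dx\,d\xi$ is $\br t^{r-1}$ times the
measure $\mu$ of that orbit. Hence, for measurable $\phi\ge0$,
\begin{equation}\label{e:fibre}
I_{r,r+2}(\phi,1)=\int_\R I_{r,r+1}\big(\phi^{k_t},\br t^{-1}\big)\,
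\frac{dt}{\br t}.
\end{equation}
For the $K$-invariant function $\phi=F_8$, the estimate \eqref{e:decay} bounds
the right-hand side by $C\int_\R\br t^{-1}\ell(\br t)^{-2}\,dt<\infty$.
\qed

\begin{Rem}\label{r:fibre}
By Fubini's theorem, \eqref{e:fibre} now holds for all $\phi\in\cC(X_n)$.
By \eqref{e:reduce} and Lemma~\ref{l:orbit}, the condition $\cR_P\phi=0$ means
that $I_{ij}(\phi^\gamma,T)=0$ for all $\gamma\in G$ and all $T$, or
equivalently for all $\gamma$ and one $T$. Thus the condition for type
$(r,r+1)$ implies the condition for type $(r,r+2)$. The latter is the only
type in $\cP_\fh\setminus\cP_*$.
\end{Rem}

\subsection{The case of divergence}

We prove the second half of Theorem~\ref{t:orbit}. Suppose that $b>r$, and let
$\phi(p)=\|p\|^{-b}$. This function is smooth and homogeneous of degree $-b$
on the set of all non-zero matrices. Since $G$ acts linearly on matrices, the
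same is true of $Z\phi$ for every $Z\in U(\fg)$. Hence
$Z\phi=O(\|p\|^{-b})$, and $\phi\in\cC(X_n)$.

On $\cO_{ij}(1)$ we have $\phi=|v|^{-b}|\xi|^{-b}$. For each fixed $v$, the
vector $\xi$ runs through an affine space of dimension $b$, over which
$|\xi|^{-b}$ has infinite integral. So $I_{ij}(\phi,1)=\infty$ by Tonelli's
theorem. If $a>r$, take $\phi(p)=\|p\|^{-a}$ and interchange the roles of $v$
and $\xi$. This completes the proof of Theorems \ref{t:orbit} and
\ref{t:conv}.
\qed

\section{Proof of Theorem \ref{t:limit}}\label{s:limit}

\subsection{Decay}

Let $P\in\cP_\fh\cap\cP_*$ have type $(i,i+1)$, and let $g$ be as in
Lemma~\ref{l:normal}. After rescaling $Y$ we may assume that
$gYg^{-1}=E_{ii}-E_{i+1,i+1}$. Then $\rho_P(Y)=1$ and $\rho_{P,\fh}(Y)=0$.
By \eqref{e:diag}, the matrix $d=g\exp(sY)g^{-1}$ multiplies $T$ and $v_i$ by
$e^{2s}$, and the other $n-2$ coordinates of the orbit by $e^s$. Its Jacobian
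is $e^{ns}$, so that
\[
I_{i,i+1}(\phi^d,T)=e^{(2r-n)s}I_{i,i+1}(\phi,e^{2s}T)
=e^{-s}I_{i,i+1}(\phi,e^{2s}T).
\]
Now \eqref{e:reduce} gives
\begin{equation}\label{e:HC}
\cH_P\phi(\eta\exp sY)=c_P\,I_{i,i+1}\big(\phi^{\eta g^{-1}},2e^{2s}\big).
\end{equation}
Since $M$ is finite, the bounds in Theorem~\ref{t:limit} follow from
\eqref{e:decay}. For odd $n$ one uses the case $|T|\le1$ when $2e^{2s}\le1$,
and the case $m=0$ on the remaining bounded interval of $s$.

\subsection{The limit}

\begin{Lemma}\label{l:limit}
Let $n$ be odd and $i\in\{r,r+1\}$. If $\phi$ is continuous and
$\nu_7(\phi)<\infty$, then
\[
\lim_{T\to\infty}I_{i,i+1}(\phi,T)=I_{r+1,r+1}(\phi,1).
\]
\end{Lemma}

\begin{proof}
Let $J$ reverse the order of the coordinates of $\R^n$. The map
$[v,\xi]\mapsto[J\xi,Jv]$ preserves the norm and the measures $\mu$. It
interchanges $\cO_{r,r+1}(T)$ and $\cO_{r+1,r+2}(T)$, and maps
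$\cO_{r+1,r+1}(1)$ onto itself. We may therefore assume that $i=r$.

Then $a=r-1<r$, so the contribution of $\cO^-(T)$ tends to $0$, by
Proposition~\ref{p:estimate} with $m=1$. The set $\cO^+(T)$ is given by
$v_r\le T/2$. Write $\xi=T\xi_T$, where
\[
\xi_T=(0,\dots,0,\ 1/T,\ 1-v_r/T,\ y),\qquad y\in\R^r .
\]
The contribution of $\cO^+(T)$ becomes
\[
\int_{\{v\in V_{r+1}:\,v_r\le T/2\}}\int_{\R^r}\phi([v,\xi_T])\,dy\,dv .
\]
Here $v\cdot\xi_T=1$ and $1-v_r/T\ge\frac12$, so
$\|[v,\xi_T]\|\ge\frac12|v|\br y$. The integrand is thus dominated by
$Cf_2(|v|)f_2(\br y)$, with $C$ independent of $T$. This function is
integrable on $V_{r+1}\times\R^r\simeq\R^r\times\R^r$ by \eqref{e:basic}.
As $T\to\infty$, the vector $\xi_T$ tends to $(0,\dots,0,1,y)\in\Xi_{r+1}$,
and the lemma follows by dominated convergence.
\end{proof}

By \eqref{e:HC} and the lemma, $\cH_P\phi(\exp sY)$ tends to
$c_P\,I_{r+1,r+1}(\phi^{g^{-1}},1)$ as $s\to\infty$. Let $Q\in\cQ_\fh$. It has
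type $(r+1,r+1)$, and we choose $g'$ for $Q$ as in Lemma~\ref{l:normal}.
For $d\in A_0$, equations \eqref{e:reduce} and \eqref{e:diag} give
\[
\cR_Q\phi(g^{-1}dg')=c_Q\,\frac{d_{r+2}\cdots d_n}{d_1\cdots d_r}\,
I_{r+1,r+1}(\phi^{g^{-1}},1).
\]
Choose $d$ so that the constant on the right equals $c_P$, and put
$\gamma=g^{-1}dg'$. This completes the proof of Theorem~\ref{t:limit}.
\qed

\end{document}
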